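# Convergence, finite-size scaling and exact percolation threshold of a network driven by extremal dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary state of the Bak–Sneppen model coupled to a fitness network has so far been known from a mean-field master equation and from simulations. Here we solve the stochastic model itself. For sparse networks with a Lipschitz linking function, we prove that the fitness distribution converges from every initial condition, with an error of optimal order $N^{-1/2}$. The accepted solution is correct above the threshold but not below it. There we find the exact profile, which diverges at the threshold, and we show that the number of vertices below the threshold is of order $\sqrt N$ rather than one. For the standard linking function we also solve the dense regime, locate the percolation transition at $d_c=2\ln2$, and obtain the cluster exponent $5/2$.

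---

When a network is rewired by the process running on it, neither the topology nor the dynamical variables can be prescribed in advance. Garlaschelli, Capocci and Caldarelli [1] introduced a minimal model of this feedback by combining Bak–Sneppen (BS) dynamics [2] with the fitness network model [3]. They derived a stationary fitness distribution with a threshold, and observed a percolation transition numerically. Their derivation, developed further in ref. [4] and reviewed in ref. [5], treats the minimum fitness as independent of the other values and assumes that only the minimum lies below the threshold. It does not show that the dynamics reaches the proposed state.

More is known without feedback. The random-neighbour BS model is solvable, including its finite-size effects [6,7], because the number of fitnesses below a given level is a Markov chain. The same property underlies the theorems on rank-driven processes [8]. On the lattices $\mathbb Z^d$, a recent preprint of Hénard [9] completes the programme of Meester and Znamenski [10] and obtains a flat profile above a threshold. In these models the neighbours of the minimum are chosen without regard to the values of their fitnesses. In the coupled model the counting chain does not close, and the size of each update depends on the whole evolving distribution. We know of no earlier convergence proof in this setting.

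Here we give such a proof, with the sharp rate, and compute what the master equation misses. All proofs are in the Supplementary Information.

## Stationary state of the coupled model

Each of $N$ vertices has a fitness $x_i\in[0,1]$, and pairs are linked independently with symmetric probability $f(x_i,x_j)$. In one step, the vertex of minimum fitness $m$ and its neighbours receive independent uniform fitnesses, and all their links are redrawn.

A step inspects only the links of the minimum, and these are then redrawn. By induction, the links remain conditionally independent given the history of the fitnesses, as noted in ref. [1]. The fitnesses therefore form a Markov chain in which each non-minimal vertex is updated independently with probability $f(m,x_i)$.

Put $\kappa=Nf$ and $K(a,x)=\int_0^a\kappa(y,x)\,dy$. Up to terms of order $1/N$, the solution proposed in ref. [1] is

$$\rho(x)=\frac{\mathbf 1_{x\ge\tau}}{K(\tau,x)},\qquad \int_\tau^1\frac{dx}{K(\tau,x)}=1. \tag{1}$$

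We make the following assumption, for some $Q\ge2$.

**(H)** The function $\kappa$ is bounded by $Q$ and is $Q$-Lipschitz in each variable. Eq. (1) has a solution $\tau\in(0,1)$, and $K(\tau,x)\ge1/Q$ on $[\tau,1]$.

Every fixed Lipschitz $\kappa$ satisfies (H) unless $\kappa(\cdot,1)\equiv0$, in which case eq. (1) has no solution. No monotonicity or weak coupling is required.

Let $\mu_t=N^{-1}\sum_i\delta_{x_i(t)}$, and let $\|\nu\|$ be the supremum of $|\nu(I)|$ over intervals $I$.

**Theorem 1.** *There is an absolute constant $p$ such that the following holds under (H), with $C=Q^p$. For all initial fitnesses, all $0<\varepsilon\le1$ and all $t\ge CN\ln(2/\varepsilon)$,*

$$P\big(\|\mu_t-\rho\|>\varepsilon\big)\le C\,e^{-\varepsilon\sqrt N/C}. \tag{2}$$

*In particular, eq. (2) holds in every stationary state.*

Thus $O(N\ln N)$ steps bring the system within $O(N^{-1/2})$ of eq. (1). Competing steady states and persistent macroscopic oscillations are excluded. Since $C$ is polynomial in $Q$, degrees may also grow as a small power of $N$.

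The mechanism is a bootstrap. Suppose that fitnesses below a level $a<\tau$ are removed promptly. Vertices of fitness $x$ are then updated at least at rate $K(a,x)$, so their density is at most $1/K(a,x)$. This upper bound has total mass larger than one, so the population cannot fill it. The deficit makes avalanches subcritical slightly above $a$, and the level can be raised. The picture recalls the gap equation of ref. [11], while the estimates adapt workload arguments from queueing theory [12].

We now look below the threshold. Let $n(a)$ be the number of vertices with fitness at most $a$, let $\langle\cdot\rangle$ denote a stationary average, and define

$$w(x)=1+\int\kappa(x,y)\rho(y)\,dy,\qquad u(a)=\int_0^a w\,dx,\qquad \beta=\int_0^\tau(w^2-1)\,dx. \tag{3}$$

Eq. (1) gives $u(\tau)=1$, and hence $\beta\ge2(1-\tau)>0$.

**Theorem 2.** *Assume (H) with $Q$ fixed and $N$ large. In every stationary state, with positive constants depending only on $Q$:*

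*(i) The law of $m$ is within total variation distance $CN^{-1/2}$ of the uniform law on $[0,\tau]$.*

*(ii) For $0\le a\le\tau-C\ln N/\sqrt N$,*

$$\langle n(a)\rangle=\frac a\tau\left[1+\frac\beta2\int_0^a\frac{dx}{(1-u(x))^2}\right]+O\!\left(\frac{\ln N}{\sqrt N\,(\tau-a)^2}\right). \tag{4}$$

*(iii) $c\sqrt N\le\langle n(\tau)\rangle\le C\sqrt N$.*

Refs. [1,4] give the constant density $(\tau N)^{-1}$ below the threshold, that is, $\langle n(a)\rangle=a/\tau$. This is only the first term of eq. (4), and it counts only the minimum. The second term counts the vertices waiting to become the minimum. It never vanishes for $a>0$, and its density diverges as $(\tau-x)^{-2}$. Part (iii) also shows that the rate in Theorem 1 is optimal, because $\|\mu-\rho\|\ge n(\tau)/N$.

## Links independent of fitness

For $f=d/N$ we have $\tau=1/(1+d)$, $w=1/\tau$ and $u=a/\tau$. Eq. (4) becomes

$$\langle n(a)\rangle\to u+\frac{(1-\tau^2)\,u^2}{2(1-u)}. \tag{5}$$

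This provides an independent check. Here $n(a)$ is asymptotically a single-server queue, as in ref. [7], and eq. (5) is its Pollaczek–Khinchine mean [12]. Eq. (4) extends this classical formula to the case with feedback.

The same family shows that some restriction on $f$ is necessary. For $f=1$ all fitnesses are redrawn at every step, so $Nm$ is asymptotically exponential rather than uniform.

## Links shaped by fitness

The main example of ref. [1] is

$$f(x,y)=\frac{zxy}{1+zxy},\qquad d=zN. \tag{6}$$

For fixed $d$, $\kappa$ lies between $dxy/(1+d/N)$ and $dxy$, so Theorems 1 and 2 apply. Up to corrections $O(1/N)$,

$$\rho(x)=\frac{\mathbf 1_{x\ge\tau}}{\ell x},\qquad \ell=\ln\frac1\tau,\qquad d\tau^2=2\ell, \tag{7}$$

and eq. (4) holds with

$$u(x)=x+\frac{(1-\tau)x^2}{\tau^2},\qquad \beta=\frac{2(1-\tau)(2+\tau)}{3\tau}.$$

If $d\to0$, the stationary distribution concentrates at $x=1$. The dense regime, which includes fixed $z$, needs a separate argument, since the threshold tends to zero and the lifetimes of vertices span many scales.

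**Theorem 3.** *Let $f$ be given by eq. (6), with $z$ bounded and $d\to\infty$. Define $\tau,\ell,\rho$ by eq. (7), and let $\bar x$ be the mean of the $N$ fitnesses. In any stationary states, $\|\mu-\rho\|\to0$ and $\ell\bar x\to1$ in probability. The law of $m/\tau$ tends to the uniform law on $[0,1]$ in total variation.*

The model (6) is thus solved in all three regimes of ref. [1], for bounded $z$.

## Results and discussion

Theorem 1 and the conditional independence of the links allow us to apply the theory of inhomogeneous random graphs. We use Theorems 3.1 and 9.1 of ref. [13] in the following form. Suppose that the empirical law of the fitnesses converges in probability to $\rho$, and that $Nf$ converges uniformly to a continuous $\kappa$, positive on the support of $\rho$. Consider the branching process whose root has law $\rho$ and in which type $x$ has Poisson offspring of intensity $\kappa(x,y)\rho(y)dy$. Then:

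- The fraction of vertices in the largest cluster converges to the survival probability.
- This probability is positive exactly when the operator with kernel $\kappa$ on $L^2(\rho)$ has norm greater than one.
- The fraction of vertices in clusters of size $s$ converges to the probability that the total progeny is $s$.

For $\kappa=g(x)g(y)$, eq. (1) gives the norm $\int g^2\rho=\int_\tau^1g\big/\int_0^\tau g$. A giant cluster therefore exists exactly when the threshold lies below the median of the weight $g$. For eq. (6) the norm is $(1-\tau^2)/\tau^2$, so

$$\tau_c=\frac1{\sqrt2},\qquad d_c=2\ln2=1.386\ldots \tag{8}$$

This replaces the finite-size estimate $1.32\pm0.05$ of ref. [1]. For $d>d_c$ the giant cluster contains a fraction $\int(1-e^{-\theta x})\rho\,dx$ of the vertices, where $\theta>0$ solves $\theta=2\tau^{-2}\int_\tau^1(1-e^{-\theta y})\,dy$.

In this branching process, all types other than the root's are independent and uniform on $[\tau,1]$. At $d_c$ the descendants therefore form critical Galton–Watson trees with aperiodic offspring of finite variance. By the total progeny formula [14] and the local limit theorem, the probability of size $s$ is asymptotic to a constant times $s^{-3/2}$. The number of clusters of size $s$ per vertex is smaller by a factor $s$. Hence $\gamma=5/2$, consistent with the measured value $2.45\pm0.05$ [1].

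Ref. [1] attributed the dynamical regimes to percolation. The two do share the scale $z\sim1/N$. However, $\tau(d)$ in eq. (7) is analytic and lies in $(0,1)$ for every $d>0$. Percolation produces no singularity in the fitness distribution, and the threshold is nontrivial even when there is no giant cluster.

Our results do not cover discontinuous linking functions or $z\to\infty$. The shape of the profile within the window $|x-\tau|\sim N^{-1/2}$ also remains open.

## Supplementary Information

### A. Preliminaries

We write $\nu(\varphi)=\int\varphi\,d\nu$, and $|\varphi|_*$ for the supremum norm plus the total variation. Then $|\nu(\varphi)|\le\|\nu\|\,|\varphi|_*$ and $|\varphi\psi|_*\le|\varphi|_*|\psi|_*$. The number of vertices updated in a step is $R$, and $E_t$ is the expectation given the past. Stationary states exist because the unordered fitnesses form a Feller chain on a compact space.

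*Validity of (H).* Let $\kappa$ be Lipschitz with $\kappa(\cdot,1)\not\equiv0$. The levels $a<1$ for which $K(a,\cdot)>0$ on $[a,1]$ form a nonempty interval $(a_*,1)$. On it, $\int_a^1dx/K(a,x)$ is continuous, decreases strictly, and tends to $0$ as $a\to1$. It diverges as $a\downarrow a_*$, because the Lipschitz function $K(a_*,\cdot)$ has a zero in $[a_*,1]$. So (H) holds for some $Q$.

*The regime $d\to0$.* In eq. (6), $E_tR\le1+d$. Ignoring the removal of neighbours only increases $n(a)^2$, so stationarity gives $2[1-a(1+d)]\langle n(a)\rangle\le1+\langle R^2\rangle$. Thus $\langle n(a)\rangle$ stays bounded for every $a<1$.

### B. Proof of Theorem 1

In this section $C$ and $1/c$ denote positive quantities bounded by absolute powers of $Q$. They may change from line to line. We may assume $\varepsilon\sqrt N\ge C$, since otherwise eq. (2) is trivial. Put

$$\lambda=\frac1{2Q},\qquad \alpha=\frac1{4Q^2}.$$

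By (H), $\tau\ge Q^{-2}$, and $K(a,x)\ge\lambda$ whenever $\tau-\alpha\le a\le\tau$ and $x\ge a$. Define

$$w_t(x)=1+\mu_t(\kappa(x,\cdot)),\qquad A_t=w_t(m_t),\qquad u_t(a)=a+\mu_t(K(a,\cdot)),$$

with $u_t(a)=0$ for $a<0$. The equation

$$\mu_{t+1}=\Big(1-\frac{\kappa(m_t,\cdot)}N\Big)\mu_t+\frac{A_t\,\mathrm{Leb}-\delta_{m_t}}N+\xi_t \tag{S1}$$

defines a noise term $\xi_t$. For $a\le b$ we use the workloads

$$W_t^a=\mu_t(w_t\mathbf 1_{[0,a]}),\qquad Y_t^{a,b}=W_t^a+(Q+2)\,\mu_t(a,b].$$

They satisfy $\mu_t[0,b]\le W_t^b\le Y_t^{a,b}\le Q+2$.

**Lemma 1 (drift).** *One step changes $Y=Y^{a,b}$ by at most $CR/N$. If $Y_t>0$ and $u_t(a)\le1$, then*

$$N\,E_t\Delta Y\le u_t(a)-1+C\big(W_t^a+b-a+1/N\big). \tag{S2}$$

*Proof.* The workload $W^a$ is a quadratic polynomial in $\mu$, which gives the first claim. Its mean change, multiplied by $N$, has three parts. Changing $\mu_t$ at fixed $w_t$ contributes at most $A_t(u_t(a)-\mathbf 1_{m_t\le a})$. Changing $w_t$ at fixed $\mu_t$ contributes at most $C\mu_t[0,a]$. The second-order term is at most $CE_tR^2/N\le C/N$. Also,

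$$NE_t\Delta\mu(a,b]\le A_t(b-a)-\mathbf 1_{a<m_t\le b}.$$

If $Y_t>0$ then $m_t\le b$. Using $1\le A_t\le Q+1$ in each of the cases $m_t\le a$ and $m_t>a$ gives (S2). ∎

Block $j$ consists of the times $jN\le t\le(j+1)N$. In each block we shall use at most $C$ processes $Y^{a,b}$, with deterministic levels. Call the block *$\eta$-quiet* if their martingale parts oscillate by at most $\eta$ in it, and $\|\sum_{r=s}^{t-1}\xi_r\|\le\eta$ for all $s\le t$ in it.

**Lemma 2 (noise).** *For $0<\eta\le1$, a block fails to be $\eta$-quiet with probability at most $Ce^{-c\eta\sqrt N}$.*

*Proof.* We may assume $\eta\sqrt N\ge C$. We have $E_te^{R/Q}\le e^2$. Bernstein's martingale inequality therefore gives the bound for any martingale whose increments are at most $C(R+Q)/N$ in size, and so for the processes $Y$. Moreover, at most $3QN$ new fitnesses are drawn in the block, except with probability $e^{-N}$.

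Write $U$ for the new fitnesses and $B_i$ for the indicator that vertex $i$ is updated. Then

$$N\xi_t=\sum_{\rm new}(\delta_U-\mathrm{Leb})+(R-E_tR)\,\mathrm{Leb}-\sum_{i\ne\min}\big(B_i-f(m_t,x_i)\big)\delta_{x_i}+f(m_t,m_t)(\delta_{m_t}-\mathrm{Leb}).$$

The first term produces partial sums of an i.i.d. empirical process. These obey the bound by the Dvoretzky–Kiefer–Wolfowitz inequality [15] and Doob's maximal inequality. The second term is a martingale of the kind just treated. The fourth contributes at most $2Q/N$ to $\|\sum\xi_r\|$.

For the third term, condition on the sequence of future uniform draws. Sort the at most $4QN$ old and new values, and halve the list repeatedly. At depth $l$ there are at most $2^l$ groups, each of size $h\le CN2^{-l}$. The contribution of a group is a martingale with jumps at most $1$ and predictable variance at most $Qh$. By Freedman's inequality [16], for $y\ge1$ its maximal modulus exceeds $C\sqrt h\,(y+l)$ with probability at most $2e^{-y-l}$. Every interval is a disjoint union of at most two groups per depth. Summing over depths bounds all intervals by $Cy\sqrt N$, except with probability $Ce^{-y}$. Take $y=c\eta\sqrt N$. ∎

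Suppose that in an $\eta$-quiet block, with $\eta\ge C/N$, we have $NE_r\Delta Y\le-\delta\le0$ at all times $r\in[s,t)$ with $Y_r>0$. Splitting at the last zero of $Y$, if there is one, gives

$$Y_t\le\max\{Y_s-\delta(t-s)/N+\eta,\ 2\eta\}. \tag{S3}$$

**Lemma 3 (upper bound on the density).** *Let $t$ lie in block $k$, and let $a=a_k\in[0,\tau]$. For each $j_0\le j\le k$, suppose that block $j$ is $\eta_j$-quiet with $C/N\le\eta_j\le c$. Suppose also that $\mu_s[0,a_j]\le4\eta_j$ at all its times $s\le t$, where $a-\alpha\le a_j\le a$. Put*

$$\mathcal E=e^{-c(k-j_0)}+\sum_{j=j_0}^ke^{-c(k-j)}(\eta_j+a-a_j).$$

*Then every $\varphi\ge0$ that vanishes where $K(a,\cdot)<\lambda$ satisfies*

$$\mu_t(\varphi)\le\int\frac{\varphi(x)}{K(a,x)}\,dx+C|\varphi|_*\mathcal E. \tag{S4}$$

*Moreover,*

$$u_t(a)\le1-\frac{\tau-a}{2Q^2}+C\mathcal E. \tag{S5}$$

*Proof.* With sums and products over $s\le r<s'$, define

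$$\sigma_{s,s'}=\frac1N\sum A_r,\qquad H_{s,s'}(x)=\frac1N\sum\kappa(m_r,x),\qquad S_{s,s'}(x)=\prod\Big(1-\frac{\kappa(m_r,x)}N\Big).$$

Apply (S1) to the test function $\kappa(\cdot,x)\mathbf 1_{[0,a_j]}$ and sum over times in block $j$. Every term containing $\mu$ or $\xi$ is $O(\eta_j)$, so

$$H_{s,s'}(x)\ge\sigma_{s,s'}K(a_j,x)-C\eta_j.$$

If $K(a,x)\ge\lambda$, then $K(a_j,x)\ge\lambda/2$, and each complete block adds at least $\lambda/4$ to $H$. For such $x$, and $s$ in block $j$, it follows that

$$S_{s,t}\le e^{-H_{s,t}}\le2e^{-\lambda(k-j)/4}.$$

Using $e^{-H}\le e^{-G}+e^{-H}(G-H)_+$, we also get

$$S_{s,t}(x)\le e^{-\sigma_{s,t}K(a,x)}+Ce^{-\lambda(k-j)/4}\sum_{l=j}^k(\eta_l+a-a_l). \tag{S6}$$

Now iterate (S1) from time $j_0N$ and drop the negative terms $-\delta_{m_r}/N$:

$$\mu_t(\varphi)\le\mu_{j_0N}(\varphi S_{j_0N,t})+\int\varphi\sum_r\frac{A_r}NS_{r+1,t}\,dx+\sum_r\xi_r(\varphi S_{r+1,t}).$$

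The first term is at most $C|\varphi|_*\mathcal E$. In the second, $\sum_r(A_r/N)e^{-\sigma_{r+1,t}K}$ is a Riemann sum of a monotone function, and is at most $1/K+(Q+1)/N$. The remainder in (S6) contributes at most $C|\varphi|_*\mathcal E$.

For the third term, note that $\ln S_{s,t}$ is $C(1+k-j)$-Lipschitz in $x$. Together with the decay of $S_{s,t}$ where $\varphi\neq0$, this gives $|\varphi S_{s,t}|_*\le C|\varphi|_*e^{-\lambda(k-j)/8}$. Also, $S_{r+1,t}-S_{r,t}=S_{r+1,t}\,\kappa(m_r,\cdot)/N$. Summation by parts then bounds the contribution of block $j$ by $C|\varphi|_*\eta_je^{-\lambda(k-j)/8}$. This proves (S4).

To obtain (S5), take $\varphi=(K(a,\cdot)-\lambda)_+\mathbf 1_{(a,1]}$. Since $\mu_t$ has mass one,

$$u_t(a)\le a+\lambda+Q\mu_t[0,a]+\mu_t(\varphi)\le1-\lambda\left[\int_a^1\frac{dx}{\max\{K(a,x),\lambda\}}-1\right]+C\mathcal E.$$

The denominator is at most $K(\tau,x)$ on $[\tau,1]$ and at most $Q$ on $[a,\tau]$. By eq. (1), the bracket is at least $(\tau-a)/Q$. ∎

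We now raise the level. Let $\Lambda$ be a large integer, to be chosen as a power of $Q$, and set

$$\eta_j=\frac\alpha\Lambda\,e^{-(j-\Lambda)_+/\Lambda},\qquad a_j=\tau-\Lambda\eta_j.$$

Assume that every block $j$ up to the final one is $\eta_j$-quiet. Until the last paragraph of the proof, constants do not depend on $\Lambda$.

*First stage: reaching $\tau-\alpha$.* Put $\delta=\alpha/(4Q^2)$. Take levels $b_0<0\le b_1<\dots<b_L=\tau-\alpha$ with spacing $h$. Trivially $W^{b_0}=0$ and $u_t(b_0)=0$.

Suppose that $W^{b_l}\le3\eta_0$ from some block until time $\Lambda N$. After $C$ further blocks, (S5) with the constant level $b_l$ gives $u_t(b_l)\le1-\delta$. For $h=c$ small and $\Lambda$ large, (S2) then gives $NE_t\Delta Y^{b_l,b_{l+1}}\le-\delta/2$ whenever this process is positive. By (S3), after another $C$ blocks it is at most $2\eta_0$ at the block boundaries and at most $3\eta_0$ throughout. The same then holds for $W^{b_{l+1}}$.

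There are at most $C$ levels. Hence there is $j_0\le C$ such that $W^{\tau-\alpha}\le3\eta_0$ from time $j_0N$ to time $\Lambda N$.

*Second stage: approaching $\tau$.* We show by induction on $k\ge\Lambda$ that $W^{a_k}$ is at most $3\eta_k$ at the start of block $k$ and at most $4\eta_k$ throughout it. The first stage gives the starting bound for $k=\Lambda$.

Choose $\Lambda$ so large that $e^{-c(\Lambda-j_0)}\le\eta_0$ and $1/\Lambda\le c/2$. Since

$$\eta_j\le\eta_ke^{(k-j)/\Lambda},\qquad a_k-a_j\le(k-j)\,\eta_ke^{(k-j)/\Lambda},$$

we have $\mathcal E\le C\eta_k$. As long as $W^{a_k}\le4\eta_k$, eq. (S5) gives

$$u_t(a_k)\le1-\Big(\frac\Lambda{2Q^2}-C\Big)\eta_k.$$

Also $a_{k+1}-a_k\le\eta_k$. By (S2), for large $\Lambda$ both $W^{a_k}=Y^{a_k,a_k}$ and $Y^{a_k,a_{k+1}}$ have drift at most $-\Lambda\eta_k/(4Q^2N)$ when positive. Applying (S3) one step at a time shows that $W^{a_k}\le4\eta_k$ throughout the block.

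By (S4) with $\varphi=\mathbf 1_{(a_k,a_{k+1}]}$, the process $Y^{a_k,a_{k+1}}$ starts the block below $C\eta_k$. For large $\Lambda$, (S3) shows that it ends the block below $2\eta_k\le3\eta_{k+1}$. It dominates $W^{a_{k+1}}$, which closes the induction.

*Conclusion.* Fix $\Lambda$ and absorb it into the constants. At time $kN$ with $k\ge\Lambda$, eq. (S4) and $\mu[0,a_k]\le4\eta_k$ give $\mu(I)\le\rho(I)+C\eta_k$ for every interval $I$. Applying this to the two complementary intervals gives $\|\mu-\rho\|\le C\eta_k$.

Take the first $k\ge\Lambda$ with $C\eta_k\le\varepsilon$. Then $k\le C\ln(2/\varepsilon)$ and $\eta_k\ge c\varepsilon$. By Lemma 2, the probability that some block is not quiet is at most

$$\sum_{j\le k}Ce^{-c\eta_j\sqrt N}\le Ce^{-c\varepsilon\sqrt N}.$$

The initial state was arbitrary, so the Markov property extends the bound to all later times. ∎

### C. Proof of Theorem 2

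Let $D=\|\mu-\rho\|$, so that $D\ge1/N$ and $D\ge n(\tau)/N$. Theorem 1 gives $\langle D\rangle\le CN^{-1/2}$ and $\langle D^3\rangle\le CN^{-3/2}$. In a given state,

$$E_tR=w(m)+O(D),\qquad E_tR(R-1)=w(m)^2-1+O(D).$$

The number $J$ of neighbours of the minimum with fitness at most $\tau$ satisfies $E_t[JR]=O(D)$.

Fix $a\le\tau$ and a measurable $\varphi$ with $0\le\varphi\le Q+1$ that vanishes above $a$. For $V=\sum_i\varphi(x_i)$ we obtain

$$E_t\Delta V=w(m)\textstyle\int\varphi-\varphi(m)+O(D), \tag{S7}$$

$$E_t(\Delta V)^2=w(m)\textstyle\int\varphi^2+(w(m)^2-1)\big(\int\varphi\big)^2+\varphi(m)^2-2\varphi(m)w(m)\int\varphi+O(D). \tag{S8}$$

*(i)* Averaging (S7) gives $\langle\varphi(m)\rangle=\langle w(m)\rangle\int\varphi+O(N^{-1/2})$, uniformly in $\varphi$. Take $\varphi=w\mathbf 1_{[0,\tau]}$. Since $u(\tau)=1$, this yields $P(m>\tau)=O(N^{-1/2})$. Taking $\varphi=\mathbf 1_{[0,\tau]}$ yields $\langle w(m)\rangle=1/\tau+O(N^{-1/2})$. Indicators of subsets of $[0,\tau]$ then give (i).

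*(ii)* Stationarity of $V^2$, together with (S7), (S8) and (i), gives

$$2\tau\Big\langle V\big(\varphi(m)-w(m)\textstyle\int\varphi\big)\Big\rangle=2\int\varphi^2+\beta\big(\int\varphi\big)^2-2\int\varphi\int\varphi w+O(e_a), \tag{S9}$$

where $e_a=\langle n(a)D\rangle+N^{-1/2}$. Note that $V>0$ forces $m\le a$. Write $V_a$ for the choice $\varphi=w\mathbf 1_{[0,a]}$, and $u=u(a)$. Then

$$2\tau(1-u)\langle w(m)V_a\rangle=2(1-u)\int_0^aw^2+\beta u^2+O(e_a). \tag{S10}$$

Put $\epsilon_N=C\ln N/\sqrt N$. Theorem 1 gives $e_a\le\epsilon_N\langle n(a)\rangle+2N^{-1/2}$. We also have $n(a)\le w(m)V_a$ and $1-u\ge\tau-a$. For $\tau-a\ge C\epsilon_N$, eq. (S10) therefore implies $\langle n(a)\rangle\le C/(\tau-a)$. Hence

$$\tau\langle w(m)V_a\rangle=\int_0^aw^2+\frac{\beta u^2}{2(1-u)}+O\!\left(\frac{\epsilon_N}{(\tau-a)^2}\right).$$

Now $n(a)=\int_{[0,a]}dV_x/w(x)$, and $1/w$ is Lipschitz. Integration by parts gives, with an error of the same order,

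$$\tau\langle w(m)n(a)\rangle=u+\frac\beta2\int_0^a\left[\frac1{(1-u(x))^2}-1\right]dx.$$

Finally, (S9) with $\varphi=\mathbf 1_{[0,a]}$ reads

$$\tau\langle n(a)\rangle=a\tau\langle w(m)n(a)\rangle+a-au+\tfrac12\beta a^2+O(e_a).$$

Substituting the previous expression gives eq. (4).

*(iii)* The upper bound follows from $n(\tau)\le ND$. At $a=\tau$, eq. (S10) reduces to $\beta=O(e_\tau)$. Since $\beta\ge2(1-\tau)\ge2/Q$, for large $N$ we have

$$c\le\langle n(\tau)D\rangle\le\langle n(\tau)\rangle^{1/2}\big(N\langle D^3\rangle\big)^{1/2}\le C\langle n(\tau)\rangle^{1/2}N^{-1/4}.$$

This is the lower bound. ∎

### D. Proof of Theorem 3

Fix a small $\varepsilon>0$. Constants now depend on $\varepsilon$ and on the bound for $z$. Call a quantity *negligible* if it is $O(d^{-c})$ for some $c>0$. Note that $\ell=O(\ln d)$ and $N\ge cd$. Put

$$M=\langle m\rangle,\qquad A=\langle R\rangle,\qquad \langle F\rangle_*=\langle mF\rangle/M.$$

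For bounded $\varphi$, stationarity gives the exact balance

$$A\int\varphi\,dx=\langle\varphi(m)\rangle+\Big\langle\sum_{i\ne\min}f(m,x_i)\varphi(x_i)\Big\rangle. \tag{S11}$$

*Step 1: first bounds on the minimum.* By (S11), $m$ has a density bounded by $A$, so $M\ge1/(2A)$. Since $A\le1+dM$, we get $M\ge d^{-1/2}/4$.

Let $b=d^{-1/4}$, and let $\nu$ count the fitnesses in $J=(b/2,b]$. Independence of the updates gives

$$E_t\,2^{-\nu_{t+1}}\le2^{-\nu}\exp\big(\mathbf 1_{m\in J}-\tfrac b4E_tR+zmb\,\nu\big).$$

We have $E_tR\ge1+cdm^2\ge cm\sqrt d$. If $\nu\le c\sqrt d$, the exponent is therefore at most $\mathbf 1_{m\in J}-\frac b8E_tR$. For large $d$ this is nonpositive, and it is at most $-1$ when $m>b/2$. If $\nu>c\sqrt d$, the right-hand side is at most $Ce^{-c\sqrt d}$.

Since $m>b$ forces $\nu=0$, stationarity of $2^{-\nu}$ gives $P(m>b)\le Ce^{-c\sqrt d}$. Thus

$$\langle m\rangle_*\le2d^{-1/4}. \tag{S12}$$

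*Step 2: a one-particle process.* Consider the Markov generator $\mathcal L\varphi(x)=x\big(\int_0^1\varphi-\varphi(x)\big)$. It is bounded, self-adjoint and nonpositive on $L^2(dx/x)$. For $0\le\varphi\le1$ with $I=\int\varphi\,dx/x<\infty$, put $\varphi_s=e^{s\mathcal L}\varphi$ and $\bar\varphi_s=\int\varphi_s\,dx$. Then

$$\varphi_s(x)=\varphi(x)e^{-sx}+\int_0^sxe^{-(s-r)x}\,\bar\varphi_r\,dr. \tag{S13}$$

We claim that, as $T\to\infty$,

$$\sup\varphi_T\le\sup_x\varphi(x)e^{-Tx}+\frac{(1+o(1))I}{\ln T},\qquad \int_0^\infty|\partial_s\varphi_s(x)|\,ds\le1+2I. \tag{S14}$$

Let $\chi_s$ be the solution started from $\chi_0(x)=x$. Its integral $\bar\chi_s$ is the inner product of $\chi_0$ and $e^{s\mathcal L}\chi_0$, so it is nonincreasing. The quantity $\int\chi_s\,dx/x=1$ is conserved. Hence (S13) gives

$$1\ge\bar\chi_s\int_0^s\frac{1-e^{-r}}r\,dr\ge\bar\chi_s\ln(1+s).$$

The weight in (S13) increases with $r$ and has mass at most one. Its integral against a nonnegative nonincreasing function is therefore at most the average of that function over $[0,s]$. This yields $\sup\chi_s\le(1+o(1))/\ln s$. By self-adjointness, $\bar\varphi_r=\int\varphi\chi_r\,dx/x\le I\sup\chi_r$. Since $\sup\chi_r$ is nonincreasing, the same averaging proves the first part of (S14).

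For the second part, $y=\partial_s\varphi_s(x)$ solves $y'=x(\bar\varphi_s'-y)$ with $|y(0)|\le x$. Hence $\int|y|\,ds\le1+\int|\bar\varphi_s'|\,ds$. For $\chi$ this bound is at most $2$. The formula for $\bar\varphi_r$ then gives $\int|\bar\varphi_s'|\,ds\le2I$, which completes (S14).

*Step 3: upper bounds on the population.* Take either $\varphi(x)=x$ or the indicator of an interval contained in $[\tau^{1-2\varepsilon},1]$. Set

$$T=\tau^{\varepsilon-1},\qquad F_s=\mu(\varphi_s),\qquad G_s=\mu(|\partial_s\varphi_s|)\le1.$$

In one step of the network,

$$E_t\Delta F_s=zm\,\partial_sF_s+O(z^2m^2G_s+1/N),\qquad E_t(\Delta F_s)^2=O(z^2m^2G_s+1/N).$$

Let $\psi(y)=(y-\sup\varphi_T)_+^2$. Expand the stationarity condition for $\psi(F_s)$ to second order and divide by $zM$:

$$\frac d{ds}\langle\psi(F_s)\rangle_*=O\Big(\langle mG_s\rangle_*+\frac1{dM}\Big).$$

Integrate over $[0,T]$, using $\psi(F_T)=0$, (S12) and (S14). We find

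$$\langle\psi(F_0)\rangle_*\le C\big(\ell d^{-1/4}+Td^{-1/2}\big).$$

This is negligible because $\tau\ge d^{-1/2}$. So is $\sup_x\varphi(x)e^{-Tx}$. Since $\ln T=(1-\varepsilon)\ell$, we conclude that

$$\Big\langle\big(\mu(\varphi)-(1+2\varepsilon)I/\ell\big)_+\Big\rangle_*\ \text{ is negligible.} \tag{S15}$$

In particular, $\zeta=(\bar x-(1+2\varepsilon)/\ell)_+$ has negligible $\langle\cdot\rangle_*$-mean.

*Step 4: few vertices lie below the threshold.* Let $a=(1-2\varepsilon)\tau$ and $V=\sum_i(x_i+\varepsilon a/2)\mathbf 1_{x_i\le a}$. Let $X$ be the change of $V$ in one step when the removal of neighbours is ignored, so that $0\le V_{t+1}\le V+X$. When $V>0$ and $d$ is large,

$$E_tX\le(1+\varepsilon)\frac{a^2}2(1+dm\bar x)-m-\frac{\varepsilon a}2\le-\varepsilon m+\ell m\zeta.$$

By Step 1,

$$\langle X^2\rangle\le Ca^2\big(1+aA+a^2\langle R^2\rangle\big)\le CMa^2\ell d^{3/4}.$$

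Stationarity gives $0\le2\langle VX\rangle+\langle X^2\rangle$. Since $\varepsilon a\,n(a)/2\le V\le2aN$, it follows that

$$\langle\mu[0,a]\rangle_*\le C\big(\ell\langle\zeta\rangle_*+a\ell d^{3/4}/N\big), \tag{S16}$$

which is negligible.

*Step 5: closing the balance.* For an interval $B\subset(a,1]$, use $\varphi=\mathbf 1_B/x$ in (S11), together with $f(m,x)/x\ge zm(1-zm)$ and (S12). This gives

$$A\int_B\frac{dx}x\ge dM\big(\langle\mu(B)\rangle_*-o(1)\big). \tag{S17}$$

With $B=(a,1]$ and (S16), we obtain $A\ge(1-o(1))dM/\ell$. On the other hand, $A\le1+dM\langle\bar x\rangle_*$. By (S15), and since $\varepsilon$ is arbitrary,

$$A\sim\frac{dM}\ell=\frac{2M}{\tau^2},\qquad \langle|\ell\bar x-1|\rangle_*\to0.$$

By (S11) and (S16), the measure $A\,dx-P(m\in dx)$ on $[0,a]$ is nonnegative, with mass at most $dMa\langle\mu[0,a]\rangle_*=o(A\tau)$. This has two consequences. First, $A\tau\le1+o(1)$, so $M\le(1+o(1))\tau/2$. Second,

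$$\langle m\mathbf 1_{m\le a}\rangle=\big((1-2\varepsilon)^2+o(1)\big)M.$$

Therefore $P(m>a)\le(4\varepsilon+o(1))M/a\le3\varepsilon+o(1)$. Letting $\varepsilon\to0$ shows that $A\tau\to1$ and that $m/\tau$ becomes uniform in total variation.

Finally, (S16) and (S17) with $B=(a,\tau^{1-2\varepsilon}]$ give $\langle\mu[0,\tau^{1-2\varepsilon}]\rangle_*\le2\varepsilon+o(1)$. Divide the rest of $[0,1]$ into a bounded number of intervals of $\rho$-mass at most $\varepsilon$, and apply (S15) to each. Both measures have mass one, so these upper bounds give $\langle\|\mu-\rho\|\rangle_*\to0$.

To remove the weight $m$, note that every event $\Omega$ and every $\delta>0$ satisfy

$$P(\Omega)\le P(m<\delta\tau)+\frac M{\delta\tau}\langle\mathbf 1_\Omega\rangle_*.$$

The first term tends to $\delta$, and $M/\tau$ is bounded. Both limits therefore hold in probability in the stationary state. ∎
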